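\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{\bf Isolated singularities of a nonlinear biharmonic equation: a short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge5$ and $\frac{n}{n-4}<p<\frac{n+4}{n-4}$. H.~Yang proved that a nonnegative solution of $\Delta^2u=u^p$ in a punctured ball of $\R^n$ either extends across the puncture or is asymptotic to the homogeneous singular solution. We give a short, self-contained proof. Convexity of $t^p$ reduces the comparison of $u$ with its Kelvin transforms to one scalar inequality. This yields both the sharp upper bound and asymptotic radial symmetry, and leaves only an ordinary differential equation to study. We use no Liouville theorem, no symmetry theorem, no blow-up analysis and no information on the sign of $\Delta u$.
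\end{abstract}

\section{Introduction and main results}

This paper concerns the behavior at the origin of nonnegative solutions of
\begin{equation}\label{eq}
\Delta^2u=u^p\qquad\text{in }B_1\setminus\{0\}\subset\R^n,
\end{equation}
where $n\ge5$ and $p$ lies between the Serrin exponent $\frac n{n-4}$ and the Sobolev exponent $\frac{n+4}{n-4}$. The model is the following second order theorem of Gidas--Spruck and Caffarelli--Gidas--Spruck.

\medskip
\noindent{\bf Theorem A} (\cite{CGS,GS}). Suppose that $n\ge3$ and $\frac n{n-2}<p<\frac{n+2}{n-2}$. If a positive solution of $-\Delta u=u^p$ in $B_1\setminus\{0\}$ has a nonremovable singularity at $0$, then
$$
|x|^2u(x)^{p-1}\to\frac2{p-1}\Big(n-2-\frac2{p-1}\Big)\qquad\text{as }x\to0.
$$

For \eqref{eq}, Soranzo \cite{Sor} obtained partial results under the hypothesis $-\Delta u\ge0$. Yang \cite{Y} proved the full analogue of Theorem A with no such hypothesis. Our purpose is to give a simpler proof of that result.

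\begin{theorem}[Yang \cite{Y}]\label{main}
Suppose that $n\ge5$, that $\frac n{n-4}<p<\frac{n+4}{n-4}$, and that $0\le u\in C^4(B_1\setminus\{0\})$ solves \eqref{eq}. Then $u\in L^p_{\rm loc}(B_1)$ and $\Delta^2u=u^p$ in $\mathcal D'(B_1)$. Moreover, either $u$ extends to a $C^4$ solution in $B_1$, or
$$
\lim_{x\to0}|x|^{\frac4{p-1}}u(x)=K_0^{\frac1{p-1}}>0,
$$
where
\begin{equation}\label{K0}
\begin{split}
K_0=\frac8{(p-1)^4}\Big[&(n-2)(n-4)(p-1)^3+2(n^2-10n+20)(p-1)^2\\
&-16(n-4)(p-1)+32\Big].
\end{split}
\end{equation}
\end{theorem}

In \cite{Y}, the bound $u\le C|x|^{-4/(p-1)}$ comes from Lin's Liouville theorem \cite{Lin} and the doubling lemma of \cite{PQS}. Blow-up limits at the origin are shown to be superharmonic, then radial by a second theorem of Lin, then homogeneous by a monotonicity formula on the cylinder. Removability follows from a weighted integral estimate and an iterated use of the regularity lifting theorem of \cite{CL}. The later proof of Huang--Li--Yang \cite{HLY}, which allows Hardy weights, rests on the same kinds of results.

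Another approach applies moving spheres to a local integral equation; see Jin--Xiong \cite{JX} for the critical exponent and Yimei Li \cite{LiYM} for subcritical ones. It gives asymptotic symmetry, but it needs a sign condition on $\Delta u$ and an upper bound proved beforehand by blow-up. In the subcritical range that sign condition was derived in \cite{HLY}, again from the upper bound.

We also compare $u$ with its Kelvin transforms, but we do not try to show that the difference has a sign. We measure it against the corresponding difference for the power $|x|^{-4/(p-1)}$, placed at the center of the sphere. Let $N(\lambda)$ be the supremum of the positive part of this ratio, where $\lambda$ is the radius. One application of convexity gives
$$
K_0N(\lambda)\le N(\lambda)^p+O(\lambda^\delta),\qquad\delta>0.
$$
The right side has no term linear in $N$, so no bound on $u^{p-1}$ is needed. As $N$ is continuous and starts at $0$, it stays small. This single estimate replaces both of Lin's theorems, the doubling lemma, the superharmonicity argument and the blow-up limits. Beyond calculus, we use only the fundamental solution of $\Delta^2$ and, at the very end, interior Schauder regularity.

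\begin{remark}\rm
The step that I believe to be new is Lemma \ref{key}, and in particular inequality \eqref{convex}. The other steps adapt known ideas, and we prove them in full.
\begin{itemize}
\item The test function in Lemma \ref{rep} is that of \cite[Lemma 3.1]{Y}.
\item Lemma \ref{kelvin} is the basic identity of the integral method of moving spheres of Y.Y.~Li \cite{Li04}; see Chen--Li--Ou \cite{CLO} for planes.
\item The passage from spheres to asymptotic symmetry in Lemma \ref{harnack} follows \cite{Li06,CJSX,JX,LiYM}.
\item The energy in Lemma \ref{limit} is the radial case of the one in \cite{Y}; see also \cite{GG} for the radial equation.
\item Barriers made of two powers, as in Lemma \ref{remove}, are standard for second order equations; a recent example is \cite[Section 3]{XY}.
\end{itemize}
\end{remark}

Section 2 converts \eqref{eq} into an integral equation. Section 3 contains the convexity estimate and the proof of Theorem \ref{main}.

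\section{Preliminaries}

Throughout, $n$, $p$ and $u$ are as in Theorem \ref{main}, and the positive constants $c,C$ may depend on them. Put
$$
\alpha=\frac4{p-1},\qquad\beta=n-4-\alpha,\qquad\delta=\alpha-\beta .
$$
The hypothesis on $p$ says exactly that $\beta>0$ and $\delta>0$. For real $\gamma$ and $x\ne0$,
\begin{equation}\label{power}
\Delta^2|x|^{-\gamma}=K(\gamma)|x|^{-\gamma-4},\qquad K(\gamma)=\gamma(\gamma+2)(n-4-\gamma)(n-2-\gamma).
\end{equation}
Expanding the product shows that \eqref{K0} reads $K_0=K(\alpha)=\alpha\beta(\alpha+2)(\beta+2)$, which is positive.

Let
$$
If(x)=c_n\int_{\R^n}|x-y|^{4-n}f(y)\,dy,\qquad c_n>0,
$$
be convolution with the fundamental solution of $\Delta^2$. Then
\begin{equation}\label{Ipower}
I\big(|x|^{-\gamma-4}\big)=K(\gamma)^{-1}|x|^{-\gamma}\qquad\text{for }0<\gamma<n-4.
\end{equation}
Indeed, the integral converges for $x\ne0$ and is radial and homogeneous of degree $-\gamma$, and \eqref{power} determines the constant.

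Fix $0\le\chi\in C_c^\infty(B_{3/4})$ with $\chi=1$ on $B_{1/2}$. On $\R^n\setminus\{0\}$ set
$$
U=\chi u,\qquad g=\Delta^2U-U^p .
$$
The function $g$ is bounded and vanishes outside $\{\frac12\le|x|\le\frac34\}$.

\begin{lemma}\label{rep}
We have $U\in L^p(\R^n)$ and $\Delta^2U=U^p+g$ in $\mathcal D'(\R^n)$. Moreover,
\begin{equation}\label{int}
U=I(U^p+g)\qquad\text{in }\R^n\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth $\zeta:\R^n\to[0,1]$ that vanishes on $B_1$ and equals $1$ outside $B_2$, and an integer $q$ with $q-4\ge q/p$. The function $\zeta_\epsilon(x)=\zeta(x/\epsilon)^q$ satisfies $|\Delta^2\zeta_\epsilon|\le C\epsilon^{-4}\zeta_\epsilon^{1/p}\mathbf 1_{B_{2\epsilon}}$. Integration by parts and H\"older's inequality give
$$
\int U^p\zeta_\epsilon=\int U\Delta^2\zeta_\epsilon-\int g\zeta_\epsilon\le C\epsilon^{n-4-n/p}\Big(\int U^p\zeta_\epsilon\Big)^{1/p}+C .
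$$
Since $n-4-n/p>0$, the left side stays bounded as $\epsilon\to0$, so $U\in L^p$. For $\varphi\in C_c^\infty(\R^n)$ it follows that
$$
\int U\,\big|\Delta^2(\zeta_\epsilon\varphi)-\zeta_\epsilon\Delta^2\varphi\big|\le C_\varphi\,\epsilon^{-4}\int_{B_{2\epsilon}}U=O(\epsilon^{n-4-n/p})\to0 .
$$
Testing with $\zeta_\epsilon\varphi$ therefore gives the equation in $\mathcal D'(\R^n)$. As $U$ has compact support, \eqref{int} holds almost everywhere. Both sides are continuous away from $0$.
\end{proof}

Write $\xi^*=\xi/|\xi|^2$, and define
$$
v^*(\xi)=|\xi|^{4-n}v(\xi^*),\qquad f^\sharp(\xi)=|\xi|^{-n-4}f(\xi^*).
$$
Let $[\xi,\eta]=(1-2\xi\cdot\eta+|\xi|^2|\eta|^2)^{1/2}$, and for $|\xi|>1$ put
$$
Tf(\xi)=c_n\int_{|\eta|>1}\big(|\xi-\eta|^{4-n}-[\xi,\eta]^{4-n}\big)f(\eta)\,d\eta .
$$

\begin{lemma}\label{kelvin}
The kernel of $T$ is positive. If $v=If$, then
\begin{equation}\label{diff}
v^*-v=T(f^\sharp-f)
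\end{equation}
at every $\xi$ such that $|\xi|>1$ and $I|f|$ is finite at $\xi$ and $\xi^*$. In particular, the function $\Phi(\xi)=|\xi|^{-\beta}-|\xi|^{-\alpha}$, which is positive for $|\xi|>1$, satisfies
\begin{equation}\label{eigen}
T\big(|\xi|^{-4}\Phi\big)=K_0^{-1}\Phi .
\end{equation}
\end{lemma}

\begin{proof}
Positivity follows from $[\xi,\eta]^2-|\xi-\eta|^2=(|\xi|^2-1)(|\eta|^2-1)$. In the part of $If$ over the unit ball, substitute $\eta^*$ for $\eta$ and use $|\eta|\,|\xi-\eta^*|=[\xi,\eta]$. This gives
$$
v(\xi)=c_n\int_{|\eta|>1}\big(|\xi-\eta|^{4-n}f(\eta)+[\xi,\eta]^{4-n}f^\sharp(\eta)\big)\,d\eta .
$$
Since $|\xi|\,|\xi^*-\eta|=[\xi,\eta]$ and $|\xi|\,[\xi^*,\eta]=|\xi-\eta|$, the same formula holds for $v^*(\xi)$ with the two kernels exchanged. Subtraction gives \eqref{diff}. For \eqref{eigen}, take $v=|\xi|^{-\alpha}$ and $f=K_0|\xi|^{-\alpha-4}$, as \eqref{Ipower} allows. Then $v^*=|\xi|^{-\beta}$ and $f^\sharp=K_0|\xi|^{-\beta-4}$.
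\end{proof}

\section{Proof of the main result}

Set $\kappa=(K_0/2)^{1/(p-1)}$ and $A=\|g\|_\infty/(1-2^{-\delta})$. Fix $\lambda_0\in(0,\frac18]$ so small that
\begin{equation}\label{lambda0}
A\lambda_0^\delta<K_0\kappa/2 .
\end{equation}
The following lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $\lambda_0<|x|\le\frac14$, $0<s<1$ and $\omega\in\mathbb S^{n-1}$, with $x+\lambda_0\omega/s\ne0$. Then
$$
s^{n-4}U(x+\lambda_0s\omega)-U(x+\lambda_0\omega/s)\le\kappa\lambda_0^{-\alpha}(s^\beta-s^\alpha).
$$
\end{lemma}

\begin{proof}
Fix $x$. Define $U(0)=\liminf_{y\to0}U(y)\in[0,\infty]$, so that $U$ is lower semicontinuous. For $0\le\lambda\le\lambda_0$ let
$$
Q(\lambda,s,\omega)=\lambda^\alpha\,\frac{\big(s^{n-4}U(x+\lambda s\omega)-U(x+\lambda\omega/s)\big)_+}{s^\beta-s^\alpha},\qquad N(\lambda)=\sup_{s,\omega}Q(\lambda,s,\omega).
$$
Clearly $N(0)=0$. We must show that $N(\lambda_0)\le\kappa$.

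\smallskip
{\it Step 1: $N$ is finite and continuous.} The function $U$ is $C^1$ near the closed ball $\overline{B_{\lambda_0}(x)}$, which does not contain $0$. Hence $Q=O(s^\alpha)$ as $s\to0$, uniformly in $\lambda$ and $\omega$. Near $s=1$ the expression in parentheses is $C^1$, and it vanishes at $s=1$, where the denominator has a simple zero. So $Q$ extends continuously to $s=0$ and $s=1$.

On the compact set $[0,\lambda_0]\times[0,1]\times\mathbb S^{n-1}$, the extended $Q$ is finite and upper semicontinuous. Thus $N$ is finite and upper semicontinuous. For a given $\lambda$, the function $Q$ is jointly continuous at $(\lambda,s,\omega)$ except possibly at the one point where $x+\lambda\omega/s=0$. By our choice of $U(0)$, omitting that point does not change $N(\lambda)$. So $N$ is also lower semicontinuous.

\smallskip
{\it Step 2: for $0<\lambda\le\lambda_0$, the number $N=N(\lambda)$ satisfies}
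\begin{equation}\label{gap}
K_0N\le N^p+A\lambda^\delta .
\end{equation}
Let $v(\xi)=\lambda^\alpha U(x+\lambda\xi)$ and $h(\xi)=\lambda^{\alpha+4}g(x+\lambda\xi)$. By Step 1 we may disregard the point $\xi=-x/\lambda$. By \eqref{int}, $v=I(v^p+h)$. Writing $\xi=\omega/s$, we see that $N$ is the least nonnegative number such that
$$
v^*\le v+N\Phi\qquad\text{for }|\xi|>1 .
$$
The support of $h$ lies in $\{2\le|\xi|\le1/\lambda\}$, where $|\xi|^{-4}\Phi\ge(1-2^{-\delta})\lambda^{\beta+4}$. Therefore
\begin{equation}\label{error}
h^\sharp=0\quad\text{and}\quad|h|\le A\lambda^\delta|\xi|^{-4}\Phi\qquad\text{for }|\xi|>1 .
\end{equation}

Now let $|\xi|>1$ and $\theta=|\xi|^{-\delta}\in(0,1)$. Since $n+4-p(n-4)=(p-1)\delta$, we have $(v^p)^\sharp=\theta^{p-1}(v^*)^p$. Since $\Phi=(1-\theta)|\xi|^{-\beta}$, the bound on $v^*$ is a convex combination:
$$
v^*\le\theta\cdot\frac v\theta+(1-\theta)\cdot N|\xi|^{-\beta}.
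$$
Convexity of $t^p$ and the identity $(\theta|\xi|^{-\beta})^{p-1}=|\xi|^{-4}$ give
\begin{equation}\label{convex}
(v^p)^\sharp\le v^p+\theta^{p-1}(1-\theta)N^p|\xi|^{-\beta p}=v^p+N^p|\xi|^{-4}\Phi .
\end{equation}
By Lemma \ref{kelvin}, \eqref{error} and \eqref{convex},
$$
v^*-v=T\big((v^p)^\sharp-v^p-h\big)\le(N^p+A\lambda^\delta)\,T\big(|\xi|^{-4}\Phi\big)=\frac{N^p+A\lambda^\delta}{K_0}\,\Phi .
$$
The minimality of $N$ yields \eqref{gap}.

\smallskip
Finally, if $N(\lambda)=\kappa$ for some $\lambda$, then \eqref{gap} gives $K_0\kappa/2\le A\lambda^\delta$, contrary to \eqref{lambda0}. As $N$ is continuous and $N(0)=0$, we conclude that $N(\lambda_0)<\kappa$.
\end{proof}

Asymptotic symmetry and the upper bound both follow by a suitable choice of sphere.

\begin{lemma}\label{harnack}
We have
\begin{equation}\label{sym}
u(y)\le u(z)+C|y-z|\big(1+u(z)\big)\qquad\text{for }0<|z|\le|y|\le\tfrac18,
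\end{equation}
and
\begin{equation}\label{upper}
U(y)\le C|y|^{-\alpha}\qquad\text{for }y\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $y\ne z$. Define $s\in(0,1)$, $\omega$ and $x$ by
$$
\lambda_0(s^{-1}-s)=|y-z|,\qquad\omega=\frac{z-y}{|z-y|},\qquad x=y-\lambda_0s\omega .
$$
Then $y=x+\lambda_0s\omega$, $z=x+\lambda_0\omega/s$ and $|x|\le\frac14$. Also $|x|>\lambda_0$, because
$$
0\ge\frac{|z|^2-|y|^2}{|y-z|}=2x\cdot\omega+\lambda_0(s+s^{-1})>-2|x|+2\lambda_0 .
$$
Lemma \ref{key} gives $u(y)\le s^{4-n}u(z)+\kappa\lambda_0^{-\alpha}(s^{-\alpha}-s^{-\beta})$. Since $1<s^{-1}\le1+|y-z|/\lambda_0$, this proves \eqref{sym}.

In particular, $1+u(y)\le C_1(1+u(z))$ for $0<|z|\le|y|\le\frac18$, with $C_1\ge1$. If $|y|\le\frac18$ and $u(y)\ge2C_1$, it follows that $u\ge u(y)/(2C_1)$ in $B_{|y|}\setminus\{0\}$. Then \eqref{int} gives
$$
Cu(y)\ge u(y)+\|Ig\|_\infty\ge c_n\int_{B_{|y|}}|y-z|^{4-n}u(z)^p\,dz\ge c|y|^4u(y)^p,
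$$
which is \eqref{upper} at $y$. On the set of remaining points $U$ is bounded, and it vanishes outside $B_1$, so \eqref{upper} holds there too.
\end{proof}

The limit can now be read off from the spherical mean of $u$.

\begin{lemma}\label{limit}
As $x\to0$, the function $|x|^\alpha u(x)$ tends either to $0$ or to $K_0^{1/(p-1)}$.
\end{lemma}

\begin{proof}
For $t\le t_0=-\ln8$, let $w(t)$ be the mean of $|x|^\alpha u$ over the sphere $|x|=e^t$. By Lemma \ref{harnack}, $w$ is bounded and
\begin{equation}\label{mean}
|x|^\alpha u(x)=w(t)+O(e^t)\qquad\text{for }|x|=e^t .
\end{equation}
On radial functions $\Delta^2$ is an operator of Euler type. By \eqref{power}, therefore, $r^{\alpha+4}\Delta^2\big(r^{-\alpha}w(\ln r)\big)=P(\frac d{dt})w$, where
$$
P(\mu)=K(\alpha-\mu)=(a+\delta\mu-\mu^2)(b+\delta\mu-\mu^2),
$$
with $a=\alpha\beta>0$ and $b=(\alpha+2)(\beta+2)>0$. Averaging \eqref{eq} over spheres and using \eqref{mean}, we obtain
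\begin{equation}\label{ode}
w''''-2\delta w'''+(\delta^2-a-b)w''+\delta(a+b)w'+K_0w=w^p+O(e^t).
\end{equation}

The derivatives $w',w'',w'''$ are bounded. Indeed, on any unit interval, subtract from $w$ the solution of the linear equation with the same bounded right side and zero initial data. That solution is uniformly bounded in $C^3$. The remainder is a uniformly bounded element of the four-dimensional kernel of $P(\frac d{dt})$, on which all norms are equivalent. Hence
$$
E=w'''w'-\tfrac12(w'')^2-2\delta w''w'+\tfrac12(\delta^2-a-b)(w')^2+\tfrac12K_0w^2-\frac{w^{p+1}}{p+1}
$$
is bounded. By \eqref{ode},
$$
E'=-2\delta(w'')^2-\delta(a+b)(w')^2+O(e^t),
$$
and so $w'\in L^2(-\infty,t_0)$.

Suppose that $t_j\to-\infty$ and $w(t_j)\to\ell$. By the Cauchy--Schwarz inequality, $w(t_j+\cdot)\to\ell$ locally uniformly. Passing to the limit in \eqref{ode} in the sense of distributions gives $K_0\ell=\ell^p$. The limit points of $w$ at $-\infty$ thus form an interval contained in $\{0,K_0^{1/(p-1)}\}$, that is, a single point. Now apply \eqref{mean}.
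\end{proof}

\begin{lemma}\label{remove}
If $|x|^\alpha u(x)\to0$ as $x\to0$, then $u$ extends to a $C^4$ solution in $B_1$.
\end{lemma}

\begin{proof}
Let $\gamma=3/p\in(0,\alpha)$ and $\epsilon=\frac12\min\{K(\gamma),K(\alpha)\}>0$. Near $0$ we have $U^{p-1}\le\epsilon|x|^{-4}$. Hence $U^p+g\le\epsilon|x|^{-4}U+C|x|^{-\gamma-4}$ for all $x\ne0$, and \eqref{int} and \eqref{Ipower} give
$$
U\le\epsilon I\big(|x|^{-4}U\big)+C_2|x|^{-\gamma}.
$$
For $\tau>0$ put $\psi=|x|^{-\gamma}+\tau|x|^{-\alpha}$ and $S=\sup_{x\ne0}U/\psi$, which is finite by \eqref{upper}. By \eqref{Ipower}, $\epsilon I(|x|^{-4}\psi)\le\psi/2$. Thus $S\le S/2+C_2$, that is, $U\le2C_2\psi$. Letting $\tau\to0$, we find $U^p\le C|x|^{-3}\mathbf 1_{B_1}$.

Since $|x-y|^{4-n}|y|^{-3}\le|x-y|^{1-n}+|y|^{1-n}$, formula \eqref{int} now shows that $U$ is bounded. The right side of \eqref{int} is then a $C^1$ extension of $U$ to $\R^n$. So $u^p\in C^1(B_{1/2})$, and interior Schauder regularity gives $u\in C^4(B_{1/2})$.
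\end{proof}

\noindent{\it Proof of Theorem \ref{main}.} Since $U=u$ and $g=0$ in $B_{1/2}$, Lemma \ref{rep} shows that $u\in L^p_{\rm loc}(B_1)$ and that the equation holds in $\mathcal D'(B_1)$. Lemmas \ref{limit} and \ref{remove} give the stated alternative. \hfill$\square$

\end{document}
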